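\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\newcommand{\SL}{{\text {\rm SL}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\begin{document}

\title{A Short Proof of the Nonnegativity Sturm Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jenkins and Rouse gave upper and lower bounds for $A(k)$, the largest index at which the first negative Fourier coefficient of a modular form of weight $k \equiv 0 \pmod{4}$ for $\SL_2(\Z)$ can occur. We give a short proof of their theorem which needs neither Deligne's bound nor machine computation. It shows that $A(k) < k^2/5$ for all $k \geq 12$, and so proves their conjecture that $A(k) = O(k^2)$. A variant of the argument gives $A(k) \sim k^2/(16\pi^2)$.
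\end{abstract}

\section{Introduction}

Theta series of lattices, like many other generating functions, are modular forms
\[
  f(z) = \sum_{n=0}^{\infty} a(n) q^{n}, \quad q = e^{2 \pi i z},
\]
in which no coefficient is negative. Sturm's theorem \cite{Sturm} reduces congruences for the $a(n)$ to a finite check. Jenkins and Rouse \cite{JR} found the corresponding result for nonnegativity, and the purpose of this paper is to prove it more simply.

Throughout, $k \geq 12$ is a multiple of $4$, and all modular forms are holomorphic forms for $\SL_2(\Z)$ with real Fourier coefficients. As in \cite{JR}, let $\N(f)$ be the index of the first negative coefficient of $f$, with $\N(f) = \infty$ if there is none. The \emph{nonnegativity Sturm bound} $A(k)$ is the largest finite value of $\N(f)$ for $f$ of weight $k$. Its existence will be part of what we prove.

For cusp forms, bounding $\N(f)$ is the problem of the first sign change. This was studied by Choie and Kohnen \cite{ChoieKohnen} and by He and Zhao \cite{HeZhao}, whose bound in level one is $O(k^{2+\epsilon})$. For arbitrary forms, the main theorem of \cite{JR} states that $A(k)$ is greater than the first expression below and at most the last. We prove it in the following stronger form.

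\begin{thm}
\label{main}
If $k \geq 12$ and $k \equiv 0 \pmod{4}$, then $A(k)$ is well-defined, and
\[
  \frac{(k-1)^{2}}{16 \pi^{2}} < A(k) < \frac{k^2}{5} < \frac{1}{7316} k^{4} (\log k + \log \log k)^{2}.
\]
\end{thm}

In particular $A(k) = O(k^2)$, as conjectured in \cite{JR}. Table~\ref{table1} compares the new bound with the values computed there, which play no part in our proofs.

\begin{table}[ht]
\begin{center}
\caption{The bounds in Theorem~\ref{main}, rounded to integers}
\label{table1}
\begin{tabular}{l|ccccc}
$k$ & $12$ & $16$ & $24$ & $48$ & $88$\\
\hline
lower bound & $1$ & $2$ & $4$ & $14$ & $48$\\
$A(k)$, from \cite{JR} & $2$ & $3$ & $6$ & $19$ & $59$\\
$\lfloor k^2/5 \rfloor$ & $28$ & $51$ & $115$ & $460$ & $1548$\\
upper bound of \cite{JR} & $32$ & $128$ & $851$ & $19807$ & $292773$
\end{tabular}
\end{center}
\end{table}

For the lower bound we keep the example used by Jenkins and Rouse, the Poincar\'e series $P_1$, and their plan of showing that one Bessel term dominates each early coefficient. This method comes from work of Rankin \cite{Rankin} and Kimmel \cite{Kimmel} on the nonvanishing of Poincar\'e series, which is also the subject of the recent preprint \cite{Explicit}. We shorten the argument by comparing the Bessel terms directly with one another, so that none of them has to be estimated by itself.

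The main simplification is in the upper bound. In \cite{JR}, the relation $f(i/y) = y^k f(iy)$ is applied to a form whose early coefficients are nonnegative. The remaining coefficients, whose signs are unknown, are controlled by the explicit form of Deligne's bound in \cite{JR11}. This succeeds for $k \geq 92$, and the twenty smaller weights are settled by computation.

We start from the same relation, but we first add to $f$ the smallest multiple of the Eisenstein series $E_k$ which makes \emph{all} of its coefficients nonnegative. The new form has a zero coefficient at an index where $f$ had a negative one. It is therefore enough to locate the zero coefficients of forms with no negative coefficients, and no tail needs to be estimated. For such a form $f(i/y)$ increases with $y$, and this fact together with Hecke's classical estimate gives the next two results.

\begin{thm}
\label{coeffbound}
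If $f = 1 + \sum_{n=1}^{\infty} a(n) q^{n}$ has weight $k$ and no negative coefficients, then for all $n \geq 1$,
\[
  \left| a(n) + \frac{2k}{B_{k}} \sigma_{k-1}(n) \right| \leq 4 (\pi^2 e n)^{k/2}.
\]
\end{thm}

\begin{thm}
\label{positivity}
If $f = 1 + \sum_{n=1}^{\infty} a(n) q^{n}$ has weight $k$ and no negative coefficients, then $a(n) > 0$ for all $n \geq k^2/5$.
\end{thm}

For example, a positive-definite even unimodular lattice of rank $2k$ has a vector of squared length $2n$ for every $n \geq k^2/5$.

\begin{rem}
By Theorem~\ref{main}, the hypothesis of Theorem~\ref{positivity} need only be checked for $n < k^2/5$, so we also recover \cite[Theorem 3]{JR}. Compared with \cite[Theorem 2]{JR}, Theorem~\ref{coeffbound} has a better dependence on $k$ and a weaker dependence on $n$.
\end{rem}

Our last result, which is not needed for the others, shows that the lower bound of Jenkins and Rouse is asymptotically sharp.

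\begin{thm}
\label{asymptotic}
As $k \to \infty$ through multiples of $4$,
\[
  A(k) = \frac{k^2}{16 \pi^2} + O\left(k^{3/2} \sqrt{\log k}\right).
\]
\end{thm}

Section~\ref{back} collects the standard facts that we use. Section~\ref{lower} contains the lower bound in Theorem~\ref{main}. In Section~\ref{upper} we prove Theorems~\ref{coeffbound} and~\ref{positivity} and finish the proof of Theorem~\ref{main}, and in Section~\ref{largek} we prove Theorem~\ref{asymptotic}.

\section{Background}
\label{back}

Write $z = x + iy$, and let $M_k$ and $S_k$ be the real vector spaces of modular forms and cusp forms of weight $k$. Since $4 \mid k$, every $f \in M_k$ satisfies
\begin{equation}
\label{inversion}
  f(i/y) = y^k f(iy).
\end{equation}
It follows that a nonzero cusp form $g$ has a negative coefficient. Otherwise $g(i/y)$ would be positive and increasing in $y$, whereas $y^k g(iy) \to 0$ as $y \to \infty$.

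The Eisenstein series $E_k = 1 + \sum_{n \geq 1} \E(n) q^n \in M_k$ has coefficients
\[
  \E(n) = -\frac{2k}{B_k} \sigma_{k-1}(n) = \frac{(2\pi)^k}{(k-1)!\, \zeta(k)} \sigma_{k-1}(n),
\]
where $B_k$ is a Bernoulli number and $\sigma_{k-1}(n) = \sum_{d \mid n} d^{k-1}$. We use Stirling's formula in the form $k! < \sqrt{2\pi k}\, (k/e)^k e^{1/(12k)}$ (see \cite{Robbins}). The quantity $\sqrt{2\pi/k}\, e^{1/(12k)} \zeta(k)$ decreases with $k$ and equals $0.728\ldots < 3/4$ at $k = 12$, so
\begin{equation}
\label{eisenstein}
  \E(n) > \frac{4}{3n} \left(\frac{2 \pi e n}{k}\right)^{k}.
\end{equation}

Let $g = \sum_{n \geq 1} b(n) q^n \in S_k$. The function $y^{k/2} |g(z)|$ is invariant under $\SL_2(\Z)$, and it attains its maximum $\|g\|$ at a point with $y \geq \sqrt{3}/2$. The formula $b(n) = \int_0^1 g(z) q^{-n} \, dx$ gives $|b(n)| \leq \|g\| y^{-k/2} e^{2\pi n y}$ for every $y > 0$. Taking $y = k/(4\pi n)$ yields Hecke's estimate
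\begin{equation}
\label{hecke}
  |b(n)| \leq \|g\| \left(\frac{4 \pi e n}{k}\right)^{k/2}.
\end{equation}

Finally, the Poincar\'e series $P_1 = \sum_{n \geq 1} p(n) q^n \in S_k$ has coefficients
\begin{equation}
\label{poincare}
  p(n) = n^{\frac{k-1}{2}} \left( \delta_{n,1} + 2\pi \sum_{c=1}^{\infty} \frac{K(1,n;c)}{c} J_{k-1}\left(\frac{4\pi\sqrt{n}}{c}\right) \right)
\end{equation}
(see \cite[Chapter 3]{Iwaniec}), where $\delta_{n,1}$ is the Kronecker delta. The Kloosterman sum $K(1,n;c)$ is real, equals $1$ when $c = 1$, and trivially satisfies $|K(1,n;c)| \leq c$. Of the Bessel function $J_\nu$ we need only its definition: $v(t) = t^{-\nu} J_\nu(t)$ is the entire solution of
\begin{equation}
\label{ode}
  t v'' + (2\nu + 1) v' + t v = 0, \qquad v(0) = \frac{1}{2^{\nu} \nu!}, \quad v'(0) = 0.
\end{equation}

\section{Lower bound on $A(k)$}
\label{lower}

Put $\nu = k - 1 \geq 11$. The case $t = \nu$ of the following lemma is an inequality of Paris \cite{Paris}.

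\begin{lemma}
\label{bessel}
If $0 < t \leq \nu$ and $c \geq 1$, then $0 < J_\nu(t/c) \leq \left(e^{1 - 1/c}/c\right)^{\nu} J_\nu(t)$.
\end{lemma}
\begin{proof}
By \eqref{ode}, the function $h(t) = e^t t^{-\nu} J_\nu(t)$ satisfies $h(0) = h'(0) > 0$ and
\[
  t h'' = (2\nu + 1 - 2t)(h - h').
\]
At a first zero of $h'$ in $(0, \nu]$ we would have $h > 0$ and $h'' \leq 0$, contrary to this equation. Hence $h$ is positive and increasing on $[0,\nu]$. The inequality $0 < h(t/c) \leq h(t)$ says that $0 < J_\nu(t/c) \leq c^{-\nu} e^{t(1 - 1/c)} J_\nu(t)$, and $t \leq \nu$.
\end{proof}

Since $e^{1-1/c} \leq c$ and $\nu \geq 11$, we have
\begin{align*}
  \sum_{c=2}^{\infty} \left(\frac{e^{1-1/c}}{c}\right)^{\nu}
  &\leq \left(\frac{\sqrt{e}}{2}\right)^{11} + \left(\frac{e}{3}\right)^{11} + \int_3^{\infty} \left(\frac{e}{u}\right)^{11} du\\
  &< 0.12 + 0.34 + 0.11 < 1.
\end{align*}
So when $4\pi\sqrt{n} \leq k-1$, Lemma~\ref{bessel} shows that the term $c = 1$ in \eqref{poincare} is positive and outweighs all later terms together, and thus $p(n) > 0$. For $k \geq 16$ this applies to $n = 1$, so $P_1$ is nonzero and has a negative coefficient. Therefore
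\[
  \frac{(k-1)^2}{16\pi^2} < \N(P_1) < \infty.
\]
For $k = 12$ the left side is less than $1$, and we use $-\Delta = -q + \cdots \in S_{12}$ instead. This proves the lower bound in Theorem~\ref{main}. (To obtain examples with constant term $1$, add a small positive multiple of $E_k$ and rescale.)

\section{Upper bound on $A(k)$}
\label{upper}

We need two lemmas. The first shows that a form with no negative coefficients is close to its constant term once $y \geq k/\pi$. For theta series of lattices, this is essentially a second moment estimate of Banaszczyk \cite{Ban}.

\begin{lemma}
\label{monotone}
Suppose that $f = 1 + \sum_{n \geq 1} a(n) q^n \in M_k$ has no negative coefficients, and let $T = k/\pi$. Then $f(iy) - 1 \leq e^{-2\pi(y - T)}$ for all $y \geq T$.
\end{lemma}
\begin{proof}
The left side of \eqref{inversion} is nondecreasing in $y$. Differentiating the right side and dividing by $k y^{k-1}$, we find that
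\[
  1 + \sum_{n=1}^{\infty} \left(1 - \frac{2\pi n y}{k}\right) a(n) e^{-2\pi n y} \geq 0.
\]
At $y = T$ the factor in parentheses is $1 - 2n \leq -1$, so $\sum_{n \geq 1} a(n) e^{-2\pi n T} \leq 1$. Replacing $T$ by $y \geq T$ multiplies each term of this sum by at most $e^{-2\pi(y-T)}$.
\end{proof}

The second lemma moves a point below height $T$ to an equivalent point of height about $1/T$.

\begin{lemma}
\label{orbit}
Let $T$ be any real number, and suppose that $\sqrt{3}/2 \leq y \leq T$. Then $z = x + iy$ is $\SL_2(\Z)$-equivalent to a point $w$ with imaginary part $1/Y$, where $T \leq Y \leq (\sqrt{T} + 1.1)^2$.
\end{lemma}
\begin{proof}
Choose $s \geq 0$ with $|s + iy| = \sqrt{Ty}$, and translate $z$ by an integer so that $s \leq x \leq s+1$. Then $\sqrt{Ty} \leq |z| \leq \sqrt{Ty} + 1$. For $w = -1/z$ we have $\sqrt{Y} = |z|/\sqrt{y}$, and the result follows because $1/\sqrt{y} < 1.1$.
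\end{proof}

\begin{proof}[Proof of Theorem~\ref{coeffbound}]
Let $g = f - E_k \in S_k$ and $T = k/\pi$. By \eqref{hecke}, it suffices to prove that
\[
  y^{k/2} |g(z)| \leq 4 (\pi k/4)^{k/2} \quad \text{ for } y \geq \sqrt{3}/2.
\]
Neither $f$ nor $E_k$ has a negative coefficient. Hence Lemma~\ref{monotone} applies to both, and throughout the upper half-plane
\begin{equation}
\label{triangle}
  |g(z)| \leq (f(iy) - 1) + (E_k(iy) - 1).
\end{equation}

If $y \geq T$, then $y^{k/2} |g(z)| \leq 2 y^{k/2} e^{-2\pi(y-T)} \leq 2 T^{k/2}$, since $y^{k/2} e^{-2\pi y}$ decreases for $y \geq k/(4\pi)$. This is enough, as $T < \pi k/4$.

If $y < T$, take $w$ and $Y \geq T$ from Lemma~\ref{orbit}. Using in turn \eqref{triangle} at $w$, equation \eqref{inversion}, and Lemma~\ref{monotone}, we get
\begin{align*}
  y^{k/2} |g(z)| = Y^{-k/2} |g(w)| &\leq Y^{-k/2} \left( f(i/Y) + E_k(i/Y) \right)\\
  &= Y^{k/2} \left( f(iY) + E_k(iY) \right) \leq 4 Y^{k/2}.
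\end{align*}
Here $Y < \pi k/4$, because $\sqrt{Y/k} \leq 1/\sqrt{\pi} + 1.1/\sqrt{12} < 0.885 < \sqrt{\pi}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positivity}]
For $n \geq k^2/5$, Theorem~\ref{coeffbound} and \eqref{eisenstein} give
\[
  \frac{|a(n) - \E(n)|}{\E(n)} \leq 3n \left(\frac{k^2}{4en}\right)^{k/2} \leq \frac{3k^2}{5} \left(\frac{5}{4e}\right)^{k/2} < \frac{3k^2}{5} (0.46)^{k/2}.
\]
The last expression decreases for $k \geq 12$ and equals $0.81\ldots$ at $k = 12$. Hence $a(n) > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f = \sum_{n \geq 0} a(n) q^n \in M_k$ have a negative coefficient. We claim that $\N(f) < k^2/5$. This is clear if $a(0) < 0$, so assume that $a(0) \geq 0$.

By \eqref{eisenstein} and by \eqref{hecke} applied to $f - a(0) E_k$, the sequence $a(n)/\E(n)$ tends to $a(0)$. It has a negative term, so it attains a negative minimum $-\mu$ at some $m \geq 1$. The form $f + \mu E_k$ then has a positive constant term and no negative coefficients, and its coefficient of $q^m$ is zero. Dividing by the constant term and applying Theorem~\ref{positivity} shows that $m < k^2/5$. Since $a(m) < 0$, the claim follows.

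Thus $A(k)$ exists and is less than $k^2/5$, and Section~\ref{lower} gives the lower bound. The final inequality in the theorem holds because for $k \geq 12$,
\[
  k^2 (\log k + \log\log k)^2 > 144 \cdot 3.3^2 > 7316/5. \qedhere
\]
\end{proof}

\section{The size of $A(k)$ for large values of $k$}
\label{largek}

To prove Theorem~\ref{asymptotic}, we combine Lemma~\ref{orbit} with the usual method of detecting sign changes, which is to compare a sum of coefficients with the sum of their absolute values.

Let $r = k/(4\pi)$ and $\phi(t) = t e^{1-t}$. The function $\phi$ increases up to $\phi(1) = 1$ and is strictly decreasing afterwards. For $g \in S_k$, the maximum principle for $g/q$ on the disc $|q| \leq e^{-2\pi r}$ gives $|g(z)| \leq \|g\| r^{-k/2} e^{-2\pi(y-r)}$ when $y \geq r$. Equivalently,
\begin{equation}
\label{schwarz}
  y^{k/2} |g(z)| \leq \|g\| \, \phi(y/r)^{k/2} \quad \text{ for } y \geq r.
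\end{equation}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
Let $\lambda = 1 + 5\sqrt{(\log k)/k}$ and $\rho = \phi(\lambda)$. In view of the lower bound in Theorem~\ref{main}, it suffices to show that $A(k) < \lambda^4 r^2$ for large $k$. We may assume that $\lambda \leq 2$. Then $1/\lambda \leq \rho \leq e^{-(\lambda-1)^2/4}$, and in particular $\rho^{k/2-1} = O(k^{-3})$. All implied constants are absolute.

Suppose that $f = \sum a(n) q^n \in M_k$ has $\lambda^4 r^2 \leq N < \infty$, where $N = \N(f)$. Write $g = f - a(0) E_k = \sum b(n) q^n$ and $b^-(n) = \max(0, -b(n))$. From $a(N) < 0$ we get $0 \leq a(0) \E(N) < -b(N)$. Thus $g \neq 0$, and we scale $f$ by a positive constant so that $\|g\| = 1$. For $1 \leq n < N$ we have $a(n) \geq 0$ and $\sigma_{k-1}(n) \leq 2n^{k-1}$, so
\[
  b^-(n) \leq a(0) \E(n) \leq \frac{\E(n)}{\E(N)} |b(N)| \leq 2 \left(\frac{n}{N}\right)^{k-1} |b(N)|.
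\]
Applying \eqref{hecke} to $b(N)$ when $n < N$, and to $b(n)$ when $n \geq N$, we obtain
\begin{equation}
\label{negpart}
  b^-(n) \leq 2 \min(1, n/N)^{k/2-1} (en/r)^{k/2} \quad \text{ for all } n \geq 1.
\end{equation}

By \eqref{schwarz}, the maximum $\|g\|$ is attained at a point with $\sqrt{3}/2 \leq y \leq r$. Lemma~\ref{orbit} with $T = \lambda r$ gives an equivalent point $w$ with imaginary part $1/Y$, where
\[
  \lambda r \leq Y \leq \lambda r \left(1 + O(k^{-1/2})\right) \leq \lambda^2 r
\]
for large $k$. Since $|b(n)| = b(n) + 2b^-(n)$, it follows from \eqref{inversion}, \eqref{schwarz} and \eqref{negpart} that
\begin{align*}
  1 = Y^{-k/2} |g(w)| &\leq Y^{k/2} g(iY) + 2 Y^{-k/2} \sum_{n=1}^{\infty} b^-(n) e^{-2\pi n/Y}\\
  &\leq \rho^{k/2} + 4 \sum_{n=1}^{\infty} \min(1, n/N)^{k/2-1} \phi\left(\frac{n}{rY}\right)^{k/2}.
\end{align*}
If $n \leq \lambda r Y$, then $n/N \leq 1/\lambda \leq \rho$. If $n > \lambda r Y$, then $\phi(n/(rY)) \leq \rho$. In both cases the $n$th term of the last sum is at most $\rho^{k/2-1} \phi(n/(rY))$. Comparison with an integral gives $\sum_{n \geq 1} \phi(n/(rY)) \leq erY + 1 = O(k^2)$. We conclude that $1 = O(1/k)$, which is false for large $k$.
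\end{proof}

\end{document}
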